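\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{propdfn}{Proposition and Definition}
\newtheorem*{mres}{Main Result}
\newtheorem*{main}{Main Theorem}
\newtheorem*{diff}{Difference Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\lin}{\mathrm{Lin}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Local Algebra for Affine Root Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rojas gave a recursion for the generic number of roots of a sparse
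polynomial system in any union of coordinate orbits of affine space, over
any algebraically closed field. On the complement of a union of coordinate
hyperplanes, his theorem also identifies this number as the maximal number
of isolated roots. We prove the whole theorem in about a page from two
textbook facts of commutative algebra, with no compactification and no
convex geometry.

The mixed volume formula that was meant to evaluate the base case of the
recursion is known to be false. We also prove a replacement, a difference of
two mixed volumes in one more dimension.
\end{abstract}

\maketitle

\section{Introduction}
We give a short algebraic proof of the affine root count of Rojas
\cite[Main Theorem 1]{rojas}. That theorem belongs to a line of work
\cite{kho78,liwang,rojaswang,hsaff,mondal,hjs} which carries Bernshtein's
count of roots in the algebraic torus \cite{bernie} over to affine space.

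First we fix notation. Let $K$ be an algebraically closed field of any
characteristic, let $[1..n]:=\{1,\ldots,n\}$, and let $E=(E_1,\ldots,E_n)$
be a tuple of finite subsets of $\Z_{\geq0}^n$. A system
$F=(f_1,\ldots,f_n)$ is \emph{supported in $E$} if each $f_i$ is a
$K$-linear combination of the monomials $x^e$ with $e\in E_i$. (An empty
$E_i$ gives $f_i=0$.) These systems form an affine space, and a property is
\emph{generic} if it holds on a dense Zariski open subset. Writing
$\cO_\zeta$ for the local ring of affine space at a point $\zeta$, we put
\[
\mu(\zeta;F):=\dim_K\cO_\zeta/\langle F\rangle,\qquad
N(F;W):=\sum_{\zeta\in W}\mu(\zeta;F).
\]
So $\mu$ is $0$ at a non-root, the intersection multiplicity at an isolated
root, and $\infty$ at any other root.

\begin{dfn}
For $J\subseteq[1..n]$, the \emph{orbit} $O_J$ consists of the points of
$K^n$ whose nonzero coordinates are exactly those indexed by $J$. We write
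$J^c$ for $[1..n]\setminus J$, and $\lin(J)$ for the span, in $K^n$ or in
$\R^n$, of the standard basis vectors $\hat e_j$ with $j\in J$. For
$I\subseteq[1..n]$ we set
$W_I:=\{x\in K^n \mid x_i\neq0\text{ for all }i\in I\}$.
\end{dfn}

\begin{propdfn}\label{prop:generic}
If $W$ is a union of orbits, then $N(F;W)$ takes a single value in
$\Z_{\geq0}\cup\{\infty\}$ for generic $F$ supported in $E$. We denote this
value by $\cN_K(E;W)$, and call $E$ \emph{nice} for $W$ when it is finite.
\end{propdfn}

\begin{mres}
We will derive Rojas' recursion for $\cN_K(E;W)$ from an identity that holds
one root at a time, and his upper bound by cancelling a power of $t$ from a
linear relation. We will then compute $\cN_K(E;W)$ in terms of mixed volumes.
\end{mres}

The precise statements, and their relation to earlier work, are in
section~\ref{sec:sum}. Section~\ref{sec:ex} has examples,
section~\ref{sec:back} lists the facts we quote, and
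section~\ref{sec:proofs} contains all the proofs, including that of
proposition~\ref{prop:generic}. No result of \cite{rojas} is used.

\section{Summary of the Results}\label{sec:sum}

\subsection{The Recursion and the Upper Bound}
The following is Main Theorem~1 of \cite{rojas}.

\begin{main}
Let $W\subseteq K^n$ be a union of orbits, and let $E$ be an $n$-tuple of
nonempty finite subsets of $\Z_{\geq0}^n$ which is nice for $W$. Put
$m_{ij}:=\min\{e_j\mid e\in E_i\}$ and $m_i:=(m_{i1},\ldots,m_{in})$.
\begin{enumerate}
\item With
$E_{(J,\rho)}:=\big((E_i-m_i)\cap\lin(\rho(J^c)^c)\mid i\in J\big)$, we have
\[
\cN_K(E;W)=\sum_{J\subseteq[1..n]}\ \sum_{\rho:J^c\hookrightarrow[1..n]}
\Big(\prod_{j\in J^c}m_{j\rho(j)}\Big)\,
\cN_K\big(E_{(J,\rho)};W\cap\lin(\rho(J^c)^c)\big).
\]
\item If $W=W_I$ for some $I$, then $\cN_K(E;W)$ is the largest number of
isolated roots in $W$, counted with multiplicity, of any system supported
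in $E$.
\end{enumerate}
\end{main}

Terms with coefficient $0$ are omitted from the sum. For $J=\emptyset$ we
have no equations in no variables, so the last factor is $1$ if $W$ contains
the origin $\bO$, and $0$ if it does not.

\begin{rem}
The argument in \cite{rojas} builds a toric compactification of $W_I$,
expands a product of shifted divisors in its Chow ring, controls curves at
infinity by an antipodality theorem, and finishes by induction and
inclusion-exclusion. Huber and Sturmfels \cite{hsaff} (over $\C$) and Mondal
\cite{mondal,book} (over any $K$) reach other formulae for the affine count,
starting from Bernshtein's Theorem and studying branches of curves. Our
proof of the Main Theorem needs none of these steps, nor Bernshtein's
Theorem.

Its two ideas are classical: additivity of intersection multiplicity and
conservation of number \cite{fulton}. The expansion we use for (1) is the
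local counterpart of Rojas' expansion in the Chow ring. The closest short
argument we know to our proof of (2) is that of Borovik and Breiding
\cite{bb}, who bound the number of \emph{nonsingular complex} roots using
Gr\"obner bases and the implicit function theorem. Using Macaulay's theorem
in place of the latter lets us allow multiple roots and any characteristic.
\end{rem}

\subsection{Mixed Volume Formulae}
Call $E$ \emph{cornered} if all the $m_{ij}$ vanish. The recursion reduces
every count to cornered ones, and \cite{rojas} evaluates these by a separate
statement, the Affine Point Theorem~II. Mondal \cite{mondal} showed that
this statement is false (cf.\ section~\ref{sub:counter}). It also enters the
original proof of the Main Theorem. Our proof does not depend on it, but a
correct evaluation is still desirable, so we give one.

Let $\cM(\cdot)$ denote the mixed volume of the convex hulls of its
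arguments, normalized to be $1$ on copies of the standard simplex. Write
$\bO\cup E$ for $(\{\bO\}\cup E_1,\ldots,\{\bO\}\cup E_n)$.

\begin{dfn}
Fix an integer $d>\cM(\bO\cup E)$. For $I\subseteq[1..n]$ let
$S_I:=\{\bO,\hat e_1,\ldots,\hat e_n\}\cup\{-\hat e_i\mid i\in I\}
\subset\Z^n$. In $\Z^{n+1}$, let
\[
\hE_i:=(E_i\times\{0\})\cup\{\hat e_{n+1}\},\qquad
Q_I:=\{(de,0)\mid e\in S_I\},\qquad
Q_I^+:=Q_I\cup\{-\hat e_{n+1}\}.
\]
Finally, set $\hE:=(\hE_1,\ldots,\hE_n)$ and
$\cD_I:=\cM(\hE,Q_I^+)-\cM(\hE,Q_I)$.
\end{dfn}

\begin{diff}
Let $n\geq1$ and let $E$ be an $n$-tuple of nonempty finite subsets of
$\Z_{\geq0}^n$, cornered or not. If $E$ is nice for $W_I$, then
$\cN_K(E;W_I)=\cD_I$. If $E$ is nice for $O_J$, then
\[
\cN_K(E;O_J)=\sum_{I\supseteq J}(-1)^{|I\setminus J|}\,\cD_I .
\]
\end{diff}

Adding over orbits, we obtain a mixed volume formula for every finite
$\cN_K(E;W)$.

\begin{rem}
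Other correct formulae are known: the stable mixed volume of \cite{hsaff},
and those of \cite{mondal,hjs}. We do not know of an earlier statement of
this one, but its ingredients are borrowed. Adjoining constant terms comes
from \cite{liwang,rojaswang}, and multiplying them by a parameter from
\cite{hsaff}. Counting zeros on a curve through its points at infinity goes
back to \cite{bernie} and is the method of \cite{mondal}. High pure powers
of the variables, and differences of mixed volumes, are used for local
multiplicities in \cite{hjs}.
\end{rem}

\begin{rem}
Main Theorems 2 and 3 of \cite{rojas} concern a further question, namely
which special systems attain the generic count. We do not treat it here. A
complete criterion is given in \cite{mondal}.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{The Recursion in the Plane}
Let $F=(y^2g_1,\,xg_2)$, where $g_1$ and $g_2$ are generic of degree one.
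Choosing one factor from each equation gives the systems $(g_1,g_2)$,
$(g_1,x)$, $(y,g_2)$, and $(y,x)$, the last two in two ways each. Each has
one simple root, so $\cN_K(E;K^2)=1+1+2+2=6$. The general recursion is just
this bookkeeping.

\subsection{The Difference Theorem on the Line}
Let $n=1$, $\alpha=\min E_1$, $\beta=\max E_1$, and $d>\beta$. Computing four
mixed areas gives $\cD_\emptyset=(d+\beta)-d$ and
$\cD_{\{1\}}=(2d+\beta-\alpha)-2d$. So there are $\beta$ roots in $K$, of
which $\beta-\alpha$ lie in $K^*$, as expected.

\subsection{Why a New Base Case Is Needed}\label{sub:counter}
This example is modelled on the counterexamples of \cite{mondal}. Let $E$ be
the support of
\[
F=(c_1x+c_2y,\ c_3x+c_4y,\ c_5+c_6xz).
\]
Generically the first two equations force $x=y=0$, and then the third fails.
Thus $\cN_K(E;K^3)=0$. Since $E$ is cornered and nice for $K^3$, the Affine
Point Theorem~II predicts $\cM(\bO\cup E)$ roots. But this mixed volume is
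$1$, because adding generic constants to the first two equations creates one
simple root in the torus. In the Difference Theorem both mixed volumes equal
$2d$, and we correctly get $\cD_\emptyset=0$.

\section{Background}\label{sec:back}
We use basic dimension theory freely. In particular, by Krull's theorem,
each component of the zero set of $k$ polynomials in $K^r$ has dimension at
least $r-k$. Recall also that the vector space dimension of a finitely
generated $K$-algebra, finite or not, is the sum of those of its
localizations at maximal ideals.

\subsection{Commutative Algebra}
The Main Theorem rests on the following two facts. The first says that a
system of parameters in a regular local ring is a regular sequence. (It is
trivial if some $h_i$ is a unit.)

\begin{thm}[Macaulay; {\cite[Theorems 17.4 and 17.8]{matsumura}}]
\label{thm:mac}
If $p\in K^r$ and $h_1,\ldots,h_r\in\cO_p$ satisfy
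$\mu(p;h_1,\ldots,h_r)<\infty$, then multiplication by $h_r$ is injective on
$\cO_p/\langle h_1,\ldots,h_{r-1}\rangle$.
\end{thm}

\begin{thm}[Generic freeness; {\cite[Theorem 14.4]{eisenbud}}]
\label{thm:free}
If $A$ is a finitely generated algebra over a Noetherian domain $R$, then
$A[1/\delta]$ is a free $R[1/\delta]$-module for some nonzero $\delta\in R$.
If $A=\bigoplus_{k\geq0}A_k$ is graded, with $R$ acting in degree $0$, then
$\delta$ can be chosen so that every $A_k[1/\delta]$ is free.
\end{thm}

\subsection{Tori and Curves}
The next two facts are needed only for the Difference Theorem.

\begin{thm}[Bernshtein \cite{bernie}; see \cite{book} for arbitrary $K$]
\label{thm:bernie}
A generic system of Laurent polynomials with nonempty finite supports
$A_1,\ldots,A_r\subset\Z^r$ has exactly $\cM(A_1,\ldots,A_r)$ roots in
$(K^*)^r$, counted with multiplicity.
\end{thm}

\begin{thm}[{\cite[Lemma A.2.7 and Example 1.2.3]{fulton}}, with
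theorem~\ref{thm:mac}]\label{thm:curve}
Let $H$ consist of $r-1$ polynomials on $K^r$, and suppose that every
irreducible component $C$ of their zero scheme through $p$ is a curve. Let
$\ell_C\geq1$ be the length of that scheme along $C$. If $\phi\in\cO_p$
vanishes identically on no such $C$, then
\[
\mu(p;H,\phi)=\sum_C\ell_C\sum_q\ord_q\phi,
\]
where $q$ runs over the points above $p$ in the normalization of $C$.
\end{thm}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Generic Values}
We first check that the numbers in the Main Theorem are well defined.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
It suffices to treat $W=O_J$. Let $R$ be the polynomial ring over $K$ in the
coefficients of $F$, regarded as indeterminates. Let
$A:=R[x][1/x_j\mid j\in J]/\langle F\rangle$ and
$\fa:=\langle x_j\mid j\notin J\rangle$. Applying theorem~\ref{thm:free} to
$\bigoplus_k\fa^kA/\fa^{k+1}A$, we find a single $\delta\neq0$ such that
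every $(A/\fa^kA)[1/\delta]$ is free over $R[1/\delta]$, say of rank
$r_k\leq\infty$. So for any specialization $F$ at which $\delta$ does not
vanish,
\[
r_k=\sum_{\zeta\in O_J}\dim_K\cO_\zeta/(\langle F\rangle+\fa^k).
\]
As $k\to\infty$, each summand increases to $\mu(\zeta;F)$. Indeed, if it
stays bounded, then the powers of $\fa$ stabilize in
$\cO_\zeta/\langle F\rangle$, and so are eventually zero by Nakayama's
lemma. Hence $N(F;O_J)=\sup_kr_k$, which does not depend on $F$.
\end{proof}

\subsection{Monomial Factors and the Recursion}

\begin{lemma}\label{lemma:add}
For any $\zeta\in K^n$ and any polynomials $H=(h_1,\ldots,h_{n-1})$, $u$,
and $v$, we have $\mu(\zeta;H,uv)=\mu(\zeta;H,u)+\mu(\zeta;H,v)$ in
$\Z_{\geq0}\cup\{\infty\}$.
\end{lemma}

\begin{proof}
With $B:=\cO_\zeta/\langle H\rangle$, the sequence
$B/vB\xrightarrow{\,u\,}B/uvB\to B/uB\to0$ is exact. If $B/uB$ has infinite
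dimension, then both sides of our equation are infinite. Otherwise the first
map is injective, by theorem~\ref{thm:mac}.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
Take $F$ generic and write $f_i=x^{m_i}g_i$. Applying lemma~\ref{lemma:add}
to each equation in turn gives, for every $\zeta\in W$,
\[
\mu(\zeta;F)=\sum_{J\subseteq[1..n]}\ \sum_{\rho:J^c\to[1..n]}
\Big(\prod_{j\in J^c}m_{j\rho(j)}\Big)\,
\mu\big(\zeta;(g_i)_{i\in J},(x_{\rho(j)})_{j\in J^c}\big).
\]
Here $\rho$ runs over all maps for which the coefficient is nonzero. Since
$E$ is nice for $W$, the left side is finite, and so is every term on the
right.

If $\rho$ is not injective, then its system has fewer than $n$ distinct
equations. It therefore has no isolated roots, and its term is $0$.

If $\rho$ is injective, then its multiplicity is $0$ unless $\zeta$ lies in
$L:=\lin(\rho(J^c)^c)$. For $\zeta\in L$ it equals the multiplicity at
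$\zeta$ of the system $(g_i|_L)_{i\in J}$ on $L\cong K^{|J|}$, since the two
quotient rings are the same. This system is supported in $E_{(J,\rho)}$, and
its coefficient vector is a subvector of that of $F$. So for generic $F$,
these finitely many systems are all generic as well. Summing over
$\zeta\in W$ gives the formula.
\end{proof}

\subsection{Linear Relations and the Upper Bound}

\begin{proof}[Proof of the Main Theorem, part (2)]
A generic system $G$ has exactly $r:=\cN_K(E;W_I)<\infty$ roots in $W_I$,
all of them isolated. So we need only show that
$\sum_k\mu(\zeta_k;F)\leq r$ whenever $F$ is supported in $E$ and
$\zeta_1,\ldots,\zeta_s\in W_I$ are distinct isolated roots of $F$. Set
\[
H:=(1-t)F+tG,\qquad
A:=K[x,t][1/x_i\mid i\in I]/\langle H\rangle,\qquad
B:=\prod_{k=1}^s\cO_{(\zeta_k,0)}/\langle H\rangle .
\]
Since the $\zeta_k$ lie in $W_I$, there is a natural $K[x,t]$-algebra map
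$A\to B$.

For all but finitely many $\tau\in K$ the system $H|_{t=\tau}$ is generic,
so that $\dim_KA/(t-\tau)A=r$. The free $K[t,1/\delta]$-module $A[1/\delta]$
given by theorem~\ref{thm:free} therefore has rank $r$. After clearing
powers of $\delta$, any $r+1$ polynomials $p_0,\ldots,p_r\in K[x]$ thus
satisfy a relation
\[
a_0(t)p_0+\cdots+a_r(t)p_r=0
\]
in $A$, and hence in $B$, where the $a_j\in K[t]$ are not all zero.

Now $\mu((\zeta_k,0);H,t)=\mu(\zeta_k;F)$ is finite for each $k$, so
multiplication by $t$ is injective on $B$ by theorem~\ref{thm:mac}. We may
therefore cancel powers of $t$ from the relation in $B$ until some $a_j(0)$
is nonzero. Reducing modulo $t$, we see that $p_0,\ldots,p_r$ are linearly
dependent over $K$ in
\[
B/tB=\prod_{k=1}^s\cO_{\zeta_k}/\langle F\rangle .
\]
By the Chinese remainder theorem, $K[x]$ maps onto this ring. So its
dimension, which is $\sum_k\mu(\zeta_k;F)$, is at most $r$.
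\end{proof}

This completes the proof of the Main Theorem.

\subsection{Zeros, Poles, and the Difference Theorem}
The roots of $F$ are the zeros of $t$ on the curve $F(x)+tb=\bO$, where
$b\in K^n$ is generic. We will multiply $t$ by a function $g$ with poles of
high order at infinity. Then $tg$ and $tg+s$ have equally many zeros for any
constant $s$, while the zeros of $g$ and of $tg+s$ lie in the torus. The
next lemma provides the genericity we need.

\begin{lemma}\label{lemma:dim}
Let $X$ be a locally closed subset of $K^n\times K^*$, with coordinates
$(x,t)$. Fix $k$ finite sets of Laurent monomials that are regular on $X$,
each set containing $1$ or $t$. Then $k$ generic linear combinations, one
from each set, have a common zero set in $X$ of dimension at most
$\dim X-k$. In particular, it is empty if $k>\dim X$.
\end{lemma}

\begin{proof}
Suppose there are $m$ coefficients in all. Each equation can be solved for
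its coefficient of $1$ or $t$, so the incidence variety in $X\times K^m$ is
isomorphic to $X\times K^{m-k}$. Its general fiber over $K^m$ thus has
dimension at most $\dim X-k$.
\end{proof}

\begin{proof}[Proof of the Difference Theorem]
Let $\hF:=(f_1+b_1t,\ldots,f_n+b_nt)$ be a generic system supported in
$\hE$. In particular, $F$ is generic and $b_1\neq0$. Given $I$, let $g(x)$
denote a Laurent polynomial supported in $Q_I$ and let $s\in K^*$, so that
$g+s/t$ is supported in $Q_I^+$. We may assume the following.
\begin{itemize}
\item[(a)] Each component of the zero set of $\hF$ in $K^{n+1}$ that is not
contained in $\{t=0\}$ is a curve meeting $(K^*)^{n+1}$.
\item[(b)] $N(F+\tau b;K^n)=\cM(\bO\cup E)$ for all but finitely many
$\tau\in K$.
\item[(c)] For each $I$ and generic $(g,s)$,
\[
N(\hF,g;W_I\times K^*)=\cM(\hE,Q_I),\qquad
N(\hF,g+s/t;W_I\times K^*)=\cM(\hE,Q_I^+).
\]
\end{itemize}
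For (a), combine Krull's theorem with lemma~\ref{lemma:dim}, applied to
$K^n\times K^*$ and to its hyperplanes $x_j=0$. For (b), apply the lemma to
the sets $\{x_j=0,\ t=1\}$ and then use theorem~\ref{thm:bernie}. This gives
the case $\tau=1$ on a dense open set of pairs $(F,b)$, and an open set
containing $(F,b)$ contains $(F,\tau b)$ for all but finitely many $\tau$.
For (c), apply the lemma to the hyperplanes $x_j=0$ of $W_I\times K^*$ and
use theorem~\ref{thm:bernie} again. This gives a dense open set of triples
$(\hF,g,s)$, whose fiber over a generic $\hF$ is dense and open.

Let $\Gamma$ be the disjoint union, possibly empty, of the complete
nonsingular models of the curves $C$ in (a). For $q$ on the model of $C$,
put $\ell_q:=\ell_C$ as in theorem~\ref{thm:curve}. Let $\Gamma_I$ be the
set of $q\in\Gamma$ at which all the $x^e$ with $e\in S_I$ are regular.
Since $t=-f_1/b_1$ on $\Gamma$, these are exactly the points lying above
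$W_I\times K$. The set $\Gamma\setminus\Gamma_I$ is finite. It meets every
component of $\Gamma$, because on each of them some $x_j$ is nonconstant.
Define a finitely supported function on $K^n$, independent of $I$, by
\[
\nu(\zeta):=\sum_{q\text{ above }(\zeta,0)}\ell_q\ord_qt .
\]

\smallskip\noindent
\textbf{(i):} \emph{$\ord_qt<d$ for all $q\in\Gamma$.}
If $t$ is constant on the component containing $q$, then that constant is
nonzero and $\ord_qt=0$. Otherwise $\ord_qt$ is at most the degree of $t$ on
this component, which is the number of zeros of $t-\tau$ there for any
$\tau\in K$. For general $\tau$ these zeros lie above $K^n\times K^*$. By
theorem~\ref{thm:curve} and (b), their number is then at most
$N(F+\tau b;K^n)<d$.

\smallskip\noindent
\textbf{(ii):} \emph{$\sum_{\zeta\in W_I}\nu(\zeta)=\cD_I$ for every $I$.}
Choose $(g,s)$ as in (c), and such that
\[
\ord_qg=d\min_{e\in S_I}\ord_qx^e
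\]
at the finitely many $q$ that lie outside $\Gamma_I$ or are zeros of $t$. At
each such $q$ this only asks that a nonzero linear form in the coefficients
of $g$ not vanish.

If $q\notin\Gamma_I$, then $\ord_qg\leq-d$. So $tg$ has a pole at $q$ by
(i), and $\ord_q(tg+s)=\ord_q(tg)$. In particular, neither $g$ nor $tg+s$
vanishes identically on a component of $\Gamma$. The orders of a nonzero
rational function on a complete curve sum to zero, so
\[
\sum_{q\in\Gamma_I}\ell_q\ord_q(tg+s)
=\sum_{q\in\Gamma_I}\ell_q\ord_qg+\sum_{q\in\Gamma_I}\ell_q\ord_qt .
\]
At a zero of $t$ in $\Gamma_I$, neither $tg+s$ nor $g$ vanishes, since
$s\neq0$ and $\bO\in S_I$. So only points above $W_I\times K^*$ contribute
to the first two sums. By theorem~\ref{thm:curve} and (c), these sums are
$\cM(\hE,Q_I^+)$ and $\cM(\hE,Q_I)$. The third sum is
$\sum_{\zeta\in W_I}\nu(\zeta)$.

\smallskip\noindent
\textbf{(iii):} \emph{$\nu(\zeta)=\mu(\zeta;F)$ whenever the latter is
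finite.}
Every component of the zero set of $\hF$ has positive dimension. If one
through $(\zeta,0)$ lay in $\{t=0\}$, then $\zeta$ would be a non-isolated
root of $F$. So all components through $(\zeta,0)$ are among the curves in
(a), and theorem~\ref{thm:curve} gives
$\nu(\zeta)=\mu((\zeta,0);\hF,t)=\mu(\zeta;F)$.

\smallskip
By (iii), $\cN_K(E;W)=\sum_{\zeta\in W}\nu(\zeta)$ whenever $E$ is nice for
$W$. For $W=W_I$, the theorem is now (ii). For $W=O_J$, it follows from (ii)
and the identity of indicator functions
$1_{O_J}=\sum_{I\supseteq J}(-1)^{|I\setminus J|}1_{W_I}$.
\end{proof}

\end{document}
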